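\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def \B{{\mathbb B}}
\def \C{{\mathbb C}}
\def \Z{{\mathbb Z}}
\def \E{{\mathcal E}}
\def \K{{\mathcal K}}
\def \O{{\mathcal O}}
\def \T{{\mathcal T}}
\def \W{{\mathcal W}}
\def \dz{\delta}
\def \ez{\varepsilon}
\def \fz{\varphi}
\def \Lz{\Lambda}
\def \pz{\bar{\partial}}
\def \st{\subset}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem*{thmq}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Branched uniformization and Banach bundles]{A branched uniformization theorem for complex manifolds, and holomorphic Banach bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

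\begin{abstract}
Kim extended the splitting theorem of Grothendieck and Gohberg to compact perturbations of trivial Banach bundles over compact manifolds with $H^1(X,\O)=0$. In order to reach arbitrary bundles over arbitrary compact manifolds, we prove a uniformization theorem: every connected complex manifold of dimension $n$ has the unit ball of $\C^n$ as a holomorphic branched covering, with local degrees bounded in terms of $n$ alone. We deduce that a compact complex manifold carries a sequence of Hilbert bundles $W_k$ such that every holomorphic Banach bundle is a locally split quotient of some $W_k$ tensored with a Banach space.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems govern vector bundles in dimension one. The first is Grothendieck's \cite{Gr}: a finite rank holomorphic bundle over the Riemann sphere is a sum of line bundles. Gohberg \cite{G} extended it to Banach bundles whose transition functions are compact perturbations of the identity. Building on Lempert's finiteness theorem \cite{Le}, Kim carried it to other bases.

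\begin{thmq}[Kim \cite{K}]
If $X$ is a compact complex manifold and $H^1(X,\O)=0$, then any holomorphic Banach bundle over $X$ that is a compact perturbation of a trivial one is the direct sum of a bundle of finite rank and a trivial bundle.
\end{thmq}

Theorems of this kind begin by producing sections. On the sphere one twists by $\O(k)$. A general compact manifold has no ample line bundle, and Kim's two hypotheses serve to produce sections without one. An example in \cite{Le} shows that there may be no sections at all when $H^1(X,\O)\ne0$.

The second classical theorem, uniformization, gives another source of sections. If branching is allowed, every Riemann surface is covered by the disc. One can then solve equations on the disc and push the solutions down, as in Poincar\'e's series. Hilbert's twenty-second problem \cite{H} already asks what remains of uniformization in several variables. Griffiths \cite{Gf} showed that each point of a projective manifold has a Zariski neighborhood covered by a bounded pseudoconvex domain. The closest result for general manifolds is the following.

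\begin{thmq}[Forn\ae ss and Stout \cite{FS1,FS2}]
Every connected complex manifold of dimension $n$ is the image of the unit ball $\B\st\C^n$ under a locally biholomorphic map with finite fibers.
\end{thmq}

These maps are not coverings in general. Their sheets end over interior points of the manifold, so that neither paths can be lifted nor sections pushed down. Our main result provides a genuine branched covering.

\begin{thm}\label{thm1}
For every $n$ there is an integer $d$ with the following property. If $X$ is any connected complex manifold of dimension $n$, there is a holomorphic surjection
\[\pi:\B\to X\]
such that each point of $X$ has a connected neighborhood $U$ for which every component of $\pi^{-1}(U)$ is relatively compact in $\B$ and is mapped properly onto $U$, with at most $d$ sheets. Given a hermitian metric on $X$, one can choose $\pi$ to be distance decreasing from the invariant metric of $\B$.
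\end{thm}

Here $X$ need not be compact, K\"ahler or Stein. Thus projective manifolds, nonalgebraic tori, Hopf manifolds, the polydisc and $\C^n\setminus\{0\}$ all have the same branched covering space. Branching cannot be avoided, as $X=\C^n$ shows. Nor can one ask in general that $\pi$ be the quotient map of a discrete group, because compact quotients of the ball are projective. We know of no earlier result of this kind for $n\ge2$.

Returning to bundles, we use Theorem \ref{thm1} to find a substitute for the line bundles $\O(-k)$ that works for all Banach bundles. We write $\hat\otimes$ for the projective tensor product.

\begin{thm}\label{thm2}
On every connected compact complex manifold $X$ there are holomorphic Hilbert bundles $W_1,W_2,\ldots$ with the following property. If $F\to X$ is a holomorphic Banach bundle with fiber $B$, then for every sufficiently large $k$ there are an integer $N$ and a locally split exact sequence of holomorphic Banach bundles
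\[0\to F'\to W_k\hat\otimes B^N\to F\to0.\]
\end{thm}

By iteration, every Banach bundle has a resolution by bundles of the form $W_k\hat\otimes A$, with $A$ a Banach space. Theorem \ref{thm2} does not contain Kim's theorem: it gives up the direct sum, and in exchange needs neither of his hypotheses. The idea that Hilbert bundles can replace ample line bundles is due to Demailly \cite{D2}. His Bergman bundles are locally trivial only in the real analytic category, whereas the $W_k$ are holomorphic Banach bundles in the usual sense.

To prove Theorem \ref{thm1} we first cover $\C^n$ by a lacunary series $b:\B\to\C^n$. We then roll $X$ along the images of the radii of $\B$ under $\dz b$, with $\dz$ small; this is Cartan's development. Because $\B$ is negatively curved, the resulting map fails to be holomorphic only by $O(\dz^2)$, uniformly up to the boundary. A fixed point argument removes this error.

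\section{Basic Notions}

Manifolds are Hausdorff and second countable. Let $\B_r=\{z\in\C^n:|z|<r\}$, $\rho=1-|z|^2$ and $\psi=-\log\rho$. The invariant metric of $\B$ has K\"ahler form $i\partial\pz\psi$, so that a tangent vector $\xi$ at $z$ has squared length
\begin{equation}\label{metric}
|\xi|^2/\rho+|\ip\xi z|^2/\rho^2 .
\end{equation}
Forms and differentials on $\B$ are measured in this metric. In particular $|d\psi|\le C$ and $|dz_j|\le C\rho^{1/2}$. Until Section \ref{bundles}, constants $C$ and those implicit in $O(\cdot)$ depend only on $n$. The invariant measure is $d\mu=\rho^{-n-1}dV$. The involution $\fz_a$ of $\B$ that interchanges $0$ and $a$ satisfies
\begin{equation}\label{mob}
\rho(\fz_az)=\frac{\rho(a)\rho(z)}{|1-\ip za|^2},\qquad 1-\ip{\fz_az}a=\frac{\rho(a)}{1-\ip za}.
\end{equation}
Hence $\rho$ is comparable to $\rho(a)$ on $\fz_a(\B_{3/4})$. We shall also use that, for fixed $t>-1$ and $c\ne 0$,
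\begin{equation}\label{FR}
\int_\B\frac{\rho(\zeta)^t\,dV(\zeta)}{|1-\ip a\zeta|^{n+1+t+c}}\le C_{t,c}\max\big(1,\rho(a)^{-c}\big).
\end{equation}
For these facts see \cite[2.2.2 and 1.4.10]{R}. If $u$ is a function or a form on $\B$ and $s=0,1/2$ or $3/2$, put
\[\norm u_s=\sup_{a\in\B}\norm{\fz_a^*u}_{C^s(\B_{1/2})}.\]
Replacing $\B_{1/2}$ by $\B_{3/4}$ gives an equivalent norm, and $\norm u_0$ is equivalent to $\sup|u|$.

Let $R$ be the real radial vector field and $\sigma_t(z)=tz$. For a $2$-form $\Omega$ set
\[h\Omega=\int_0^1\sigma_t^*(\iota_R\Omega)\,\frac{dt}t .\]
By the Poincar\'e homotopy formula, a smooth $1$-form $\eta$ with $\iota_R\eta=0$ satisfies $\eta=h\,d\eta$. The next lemma is a version of Gromov's observation \cite{Gm} that bounded closed forms of degree at least two have bounded primitives in negative curvature.

\begin{lem}\label{hom}
We have $\norm{h\Omega}_s\le C\norm\Omega_s$, and $\sup_{\B_r}|h\Omega|\le C\sup_{\B_r}|\Omega|$ for $r<1$.
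\end{lem}

\begin{proof}
By \eqref{metric}, the length of $R$ is at most $1/\rho$, and $|d\sigma_t(z)|\le t(\rho(z)/\rho(tz))^{1/2}$. Moreover
\begin{equation}\label{int}
\int_0^1\rho(a)^{1/2}\rho(ta)^{-3/2}\,dt\le C,\qquad a\in\B .
\end{equation}
This gives the second claim. For the first, note that $\fz_{ta}\sigma_t\fz_a$ is a holomorphic self-map of $\B$ fixing $0$, so it maps each $\B_r$ into itself. On $\B_{3/4}$ its differential is bounded by $Ct(\rho(a)/\rho(ta))^{1/2}$. By Cauchy estimates the same bound holds for its derivatives of order $\le3$ on $\B_{1/2}$. Similarly, in the chart $\fz_{ta}$ the field $R$ has holomorphic components, whose $C^2(\B_{1/2})$ norms are at most $C/\rho(ta)$. Therefore
\[\norm{\fz_a^*\sigma_t^*(\iota_R\Omega)}_{C^s(\B_{1/2})}\le Ct\,\rho(a)^{1/2}\rho(ta)^{-3/2}\norm\Omega_s ,\]
and \eqref{int} finishes the proof.
\end{proof}

The following lemma lets us treat all target manifolds with the same constants.

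\begin{lem}\label{charts}
Let $g_0$ be a hermitian metric on a complex manifold $X$ of dimension $n$. There is a hermitian metric $g\ge g_0$ such that each $x\in X$ has a holomorphic chart $w_x:O_x\to\B$, onto $\B$ and with $w_x(x)=0$, in which the matrix of $g$ differs from the identity by at most $1/2$ in $C^4$ norm. In particular $g$ is complete.
\end{lem}

\begin{proof}
Cover $X$ by compact sets $L_i$ with a locally finite family of compact neighborhoods $L_i'$, each contained in a chart with coordinate $z$. Given $\ez_i>0$, there is a smooth function $0<r\le1$ on $X$ whose $C^4(L_i')$ norm is at most $\ez_i$ for every $i$: combine the members of a partition of unity with small positive coefficients. Put $g=r^{-2}g_0$. For $x\in L_i$ let $w_x=A_x(z-z(x))/r(x)$, where the linear map $A_x$ makes $g_0(x)$ Euclidean. In this coordinate, both $r/r(x)$ and the matrix of $r(x)^{-2}g_0$ are as $C^4$ close on $\B$ to $1$, respectively to the identity, as we wish, if $\ez_i$ is small.
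\end{proof}

\section{The $\pz$-Equation on the Ball}

In this section we estimate the minimal solution of the $\pz$-equation in a weighted $L^2$ space. Let $m>2n+2$ be an even integer. It will be fixed, depending only on $n$, in the proof of Proposition \ref{weighted}. Let $\nu$ be the probability measure proportional to $\rho^m d\mu$, and $H_q$ the Hilbert space of $(0,q)$-forms that are square integrable for $\nu$, with norm $\norm{\cdot}_\nu$.

We may view $H_q$ as a space of $(n,q)$-forms with weight $e^{-(m-n-1)\psi}$. As the metric is complete and K\"ahler, the Bochner--Kodaira inequality \cite[Chapter VIII, \S\S3--4]{D1} gives
\begin{equation}\label{basic}
\norm u_\nu^2\le\frac Cm\big(\norm{\pz u}_\nu^2+\norm{\pz^*u}_\nu^2\big)
\end{equation}
for $u\in H_1$ in the domains of $\pz$ and $\pz^*$, with $C$ independent of $m$. Thus closed forms in $H_1$ are exact. Let $\Pi$ be the orthogonal projection of $H_1$ onto the closed forms. For $g\in H_1$, let $Kg\in H_0$ be the solution of $\pz u=\Pi g$ of least norm. The operator $K$ is bounded, and
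\begin{equation}\label{ell}
\pz^*(g-\pz Kg)=0 .
\end{equation}
This is an elliptic second order equation for $Kg$, with no term of order zero. In the charts $\fz_a$ its coefficients are bounded in each $C^k(\B_{3/4})$, uniformly in $a$. Finally, by \eqref{mob} the maps
\[u\mapsto\rho(a)^{m/2}(1-\ip za)^{-m}\fz_a^*u\]
are unitary and commute with $\pz$. So they commute with $K$.

Kernels of the following type go back to Charpentier \cite{C}; see also \cite{BA}. We derive the one we need. Put
\[k=\kappa(|z|^2)\,\pz\psi,\qquad \kappa(t)=-t^{-n}(1-t)^{n-m}\int_t^1s^{n-1}(1-s)^{m-n-1}ds .\]
Then $t^n\kappa(t)$ is a polynomial, and $|k|\le C|z|^{1-2n}$.

\begin{lem}\label{kernel}
If $g\in H_1$ is locally H\"older continuous, then
\[Kg(z)=\int_\B(1-\ip z\zeta)^{-m}\,(g,\fz_z^*k)(\zeta)\,d\nu(\zeta),\]
where $(\ ,\ )$ is the pointwise inner product.
\end{lem}

\begin{proof}
By the invariance just noted and \eqref{mob}, it is enough to treat $z=0$. By \eqref{ell}, $u=Kg$ is of class $C^1$. Let $M(t)$ be its mean over the sphere $|z|^2=t$. Let $\varpi(t)$ be the density of $|z|^2$ under $\nu$, and $\Gamma(t)=\int_t^1\varpi$. Then $\kappa=-\Gamma/(t(1-t)\varpi)$. The function $(\pz u,\pz\psi)=\rho\sum\bar z_j\,\partial u/\partial\bar z_j$ has spherical mean $(1-t)tM'(t)$. Hence
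\[\int(\pz u,k)\,d\nu=-\int_0^1\Gamma M'\,dt=u(0)-\int u\,d\nu=u(0).\]
There is no boundary term at $t=1$, because $\varpi M$ is integrable and $\Gamma\le C(1-t)\varpi$ there. The last equality holds because $u$ is orthogonal to the constants.

If $\chi$ is a smooth radial cutoff vanishing near $0$, then $\chi k$ is a closed form in $H_1$, so it is orthogonal to $g-\pz u$. Letting $\chi\to1$, we obtain $\int(g,k)\,d\nu=\int(\pz u,k)\,d\nu$.
\end{proof}

For bounded $g$ the function $Kg$ can be unbounded, but its differential cannot.

\begin{prop}\label{bloch}
For $(0,1)$-forms $g$ we have $\norm{dKg}_{3/2}\le C\norm g_{3/2}$.
\end{prop}

\begin{proof}
Let $\norm g_{3/2}\le1$ and $v=(Kg)\circ\fz_a$. By \eqref{ell} and the interior Schauder estimates, it suffices to show that $|v(z)-v(0)|\le C$ for $|z|\le3/4$. Invariance and Lemma \ref{kernel} give
\[v(z)=\int_\B\Big(\frac{1-\ip za}{1-\ip z\zeta}\Big)^m\,\frac{(\fz_a^*g,\fz_z^*k)(\zeta)}{(1-\ip\zeta a)^m}\,d\nu(\zeta).\]
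The region $|\zeta|\le7/8$ contributes $O(1)$. For $|\zeta|>7/8$ the first factor is $1+O(|\zeta-a|)$. There we also have $|k|\le C$ and
\[\fz_z^*k=k+O(\rho^{1/2}),\]
since $\pz(\psi\circ\fz_z)-\pz\psi=\pz\log|1-\ip\zeta z|^2$ by \eqref{mob}, and $\kappa$ is smooth at $1$. Both $|\zeta-a|^2$ and $\rho(\zeta)$ are at most $2|1-\ip\zeta a|$. Therefore
\[|v(z)-v(0)|\le C+C\int_\B|1-\ip\zeta a|^{-n-1/2}\,dV(\zeta),\]
which is bounded by \eqref{FR}.
\end{proof}

The remaining estimates will be used only in Section \ref{bundles}. The weight argument in their proof is of the kind used in \cite{BC}. Put
\[p=m/2-n,\qquad [u]=\sup\rho^p|u| .\]
A form with $[u]<\infty$ is square integrable for $\nu$. For forms with values in a Banach space, let $|u|=\sup|\ell\circ u|$ over functionals $\ell$ of norm at most one, and define $K$ by the integral in Lemma \ref{kernel}.

\begin{prop}\label{weighted}
If $g$ is a smooth $(0,1)$-form with values in a Banach space, and $[g]$, $[\pz g]$ are finite, then $Kg$ is smooth and
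\[[Kg]\le C[g],\qquad[g-\pz Kg]\le C[\pz g].\]
\end{prop}

\begin{proof}
By the Hahn--Banach theorem, and because weakly smooth maps are smooth, we may assume that $g$ is scalar. Smoothness follows from \eqref{ell}. For the first estimate use Lemma \ref{kernel}. The integral over $\fz_z(\B_{1/2})$ is at most $C[g]\rho(z)^{-p}$, since $k$ is locally integrable. The rest obeys the same bound, by \eqref{FR} with $t=m-p-n-1$ and $c=p$.

For the second estimate let $e=g-\pz Kg$, so that $\pz e=\pz g$ and $\pz^*e=0$. Given $a\in\B$, put $\chi=(\rho\circ\fz_a/\rho)^n$. This function is bounded, and $|d\chi|\le C\chi$ with $C$ independent of $a$ and $m$. Applying \eqref{basic} to $\chi e$ we get
\[\norm{\chi e}_\nu^2\le\frac Cm\big(\norm{\chi\pz g}_\nu^2+\norm{\chi e}_\nu^2\big).\]
We now fix $m$ so large that the last term can be absorbed. Then
\[\int(\rho\circ\fz_a)^{2n}\rho^{2p}|e|^2\,d\mu\le C[\pz g]^2\int(\rho\circ\fz_a)^{2n}d\mu\le C[\pz g]^2 .\]
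So the $L^2(\mu)$ norm of $e$ on $\fz_a(\B_{1/2})$ is at most $C\rho(a)^{-p}[\pz g]$, and so is the supremum of $|\pz e|$ there. The interior $W^{1,q}$ estimate for the elliptic system $(\pz,\pz^*)$, with $q>2n$, gives the same bound for $|e(a)|$.
\end{proof}

\section{A Covering of Euclidean Space}

In this section we construct the model for all our coverings.

\begin{prop}\label{model}
There are a holomorphic map $b:\B\to\C^n$ and $c>0$ such that $b(0)=0$, $\norm{db}_{3/2}\le1$, and for every $a\in\B$ there is $r_a\in(0,1/2)$ with
\[|b(\fz_az)-b(a)|\ge c\quad\text{whenever }|z|=r_a.\]
\end{prop}

We identify $\B$ with the Siegel domain
\[D=\{(z,w)\in\C^{n-1}\times\C:r>0\},\qquad r=\im w-|z|^2,\]
so that $0$ corresponds to $o=(0,i)$. The Heisenberg translations
\[\tau(z,w)=(z+a,\,w+t+2i\ip za+i|a|^2),\qquad a\in\C^{n-1},\ t\text{ real},\]
preserve $r$. The dilations $d_\lambda(z,w)=(\lambda z,\lambda^2w)$ multiply it by $\lambda^2$ and normalize the group of translations. The maps $\tau d_\lambda$ act transitively on $D$.

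\begin{lem}\label{theta}
There are $C_0$ and an entire map $f:\C^n\to\C^n$ with $e^{-r}\le|f|\le C_0e^{-r}$ on $\C^n$.
\end{lem}

\begin{proof}
Let $\sigma$ be the Weierstrass function of $\Z+i\Z$, and $\alpha(\zeta)=\sigma(\sqrt{2/\pi}\,\zeta)$. Then $|\alpha(\zeta)|e^{-|\zeta|^2}$ is periodic for the lattice $\sqrt{\pi/2}\,(\Z+i\Z)$ and vanishes only on it. With $\alpha_1(\zeta)=\alpha(\zeta-1)e^{2\zeta}$, it follows that $|\alpha|+|\alpha_1|$ is comparable to $e^{|\zeta|^2}$. Let $\vartheta(z)\in\C^n$ be the vector of coefficients of the polynomial
\[\prod_{j=1}^{n-1}\big(\alpha(z_j)+t\alpha_1(z_j)\big)\]
in $t$. A product of nonzero polynomials is nonzero, so by homogeneity and compactness $|\vartheta(z)|$ is comparable to $e^{|z|^2}$. A multiple of $\vartheta(z)e^{iw}$ will do.
\end{proof}

Let $\T$ be the set of all $f$ as in Lemma \ref{theta}, with $C_0$ fixed. It is compact in $\O(\C^n,\C^n)$ and invariant under Heisenberg translations. Given $\Lz\ge2$, let $\W$ consist of the sums
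\begin{equation}\label{series}
b=\sum_{k\in\Z}\big(f_k\circ d_{\Lz^k}-f_k(d_{\Lz^k}o)\big),\qquad f_k\in\T .
\end{equation}
On a compact subset of $D$, the terms with $k\to+\infty$ decay faster than exponentially. Those with $k\to-\infty$ are $O(\Lz^k)$, by Cauchy estimates near the origin of $\C^n$. These bounds do not depend on the $f_k$, so $\W$ is compact in $\O(D,\C^n)$. Shifting the index shows that
\begin{equation}\label{inv}
b\circ\tau d_{\Lz^j}-b(\tau d_{\Lz^j}o)\in\W\qquad\text{for }b\in\W,\ j\in\Z .
\end{equation}

\begin{lem}\label{discrete}
If $\Lz$ is large enough, every $b\in\W$ has discrete fibers.
\end{lem}

\begin{proof}
Let $A\st D$ be an irreducible closed analytic set of positive dimension. We first claim:
\begin{quote}
if $P=(0,iM)\in A$ with $M>1$, then $A$ contains a point $P'$ with $r=1$ and $|w|\le2M$.
\end{quote}
Indeed, the set $A\cap\{r\ge1,\ |w|\le2M\}$ is compact. The function $|w|^{-2}+\ez|z|^2$ is strictly plurisubharmonic, so its maximum over this set is attained where $r=1$ or $|w|=2M$. For small $\ez>0$, its values where $|w|=2M$ are less than its value at $P$. This proves the claim. Applying it to the images of $A$ under the maps $\tau d_\lambda$, we see that $r$ takes all small positive values on $A$.

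Fix $M>1$ with $C_0e^{-M}<e^{-1}/2$, and suppose $b\in\W$ is constant on $A$. Then $A$ contains a point where $r=M\Lz^{2j}$ for some $j\in\Z$. By \eqref{inv} we may assume that this point is $P=(0,iM)$. With $P'$ as in the claim, we separate the terms $k=0$, $k>0$ and $k<0$ of \eqref{series} and obtain
\[|b(P')-b(P)|\ge e^{-1}-C_0e^{-M}-2C_0\sum_{k\ge1}e^{-\Lz^{2k}}-C_M\sum_{k\ge1}\Lz^{-k},\]
where $C_M$ does not depend on $\Lz$ or $b$. For large $\Lz$ the right hand side is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Fix such a $\Lz$ and $b\in\W$. Every automorphism of $D$ has the form $\tau d_{\Lz^j}d_\lambda u$, where $1\le\lambda\le\Lz$ and $u$ is in the compact stabilizer of $o$. By \eqref{inv} and Lemma \ref{discrete}, the maps $b\circ\fz_a-b(a)$ therefore lie in a compact subset of $\O(\B,\C^n)$ all of whose members have discrete fibers. Hence $\norm{db}_{3/2}<\infty$. Each member is nonzero on some sphere $|z|=r<1/2$, and is bounded away from zero there together with all nearby members. Compactness gives a uniform $c$. It remains to multiply $b$ by a constant.
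\end{proof}

\section{The Uniformization of Complex Manifolds}

Give $X$ a metric as in Lemma \ref{charts}. Let $Y\to X$ be the bundle of unitary frames, $\theta$ its canonical $\C^n$-valued form, and $\omega$ the connection form of the Chern connection. The form $\Theta=(\theta,\omega)$ identifies each tangent space of $Y$ with $\mathfrak g=\C^n\oplus\mathfrak u(n)$. The structure equations read
\begin{equation}\label{str}
d\Theta=Q(\Theta\wedge\Theta),\qquad\text{and in particular}\qquad d\theta=-\omega\wedge\theta+T(\theta\wedge\theta).
\end{equation}
Here $Q$ is a function on $Y$ whose values are real bilinear maps $\mathfrak g\times\mathfrak g\to\mathfrak g$, formed from the torsion $T$, the curvature and constant terms. The values of $T$ are \emph{complex} bilinear, since the torsion of the Chern connection has type $(2,0)$. By Lemma \ref{charts}, $Q$ and its first two derivatives along the vector fields on which $\Theta$ is constant are bounded by $C$.

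Fix $y_0\in Y$. Given $\beta\in C^2(\B,\C^n)$, define its development $F=F_\beta:\B\to Y$ by the ordinary differential equations
\[F(0)=y_0,\qquad\Theta\Big(\frac d{dt}F(tz)\Big)=\Big(\frac d{dt}\beta(tz),\,0\Big).\]
Since $X$ is complete, $F$ is defined on all of $\B$. It is of class $C^1$, and $\beta\mapsto F_\beta$ is continuous from $C^2$ to $C^1$, for the topologies of locally uniform convergence. Regarding $d\beta$ as $\mathfrak g$-valued, write
\[F^*\Theta=d\beta+\eta,\qquad\eta=\eta_\beta .\]

\begin{lem}\label{develop}
If $\norm{d\beta}_{3/2}\le\ez$ and $\ez$ is small enough, depending only on $n$, then $\norm\eta_{3/2}\le C\ez^2$.
\end{lem}

\begin{proof}
By construction $\iota_R\eta=0$. If $\beta$ is smooth, then $\eta=h\,d\eta$, and $d\eta$ is given by \eqref{str}. The term quadratic in $\eta$ is annihilated by $\iota_R$. Therefore
\begin{equation}\label{volt}
\eta=h\big(Q_F(d\beta\wedge d\beta)\big)+L\eta,\qquad L\xi=h\big(Q_F(d\beta\wedge\xi+\xi\wedge d\beta)\big),
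\end{equation}
where $Q_F=Q\circ F$. By approximation, \eqref{volt} holds for all $\beta$ of class $C^2$. Lemma \ref{hom} gives
\[\sup_{\B_r}|\eta|\le C\ez^2+C\ez\sup_{\B_r}|\eta|,\qquad r<1,\]
so $\norm\eta_0\le C\ez^2$.

It follows that $F$ is Lipschitz and $\norm{Q_F}_{1/2}\le C$. By Lemma \ref{hom}, $L$ has norm at most $C\ez<1/2$ for both $\norm{\cdot}_0$ and $\norm{\cdot}_{1/2}$. So the unique bounded continuous solution of \eqref{volt} is given by a Neumann series, and $\norm\eta_{1/2}\le C\ez^2$. Now $dQ_F$ is a bounded Lipschitz function multiplied by $d\beta+\eta$, whence $\norm{Q_F}_{3/2}\le C$. Repeating the argument with $\norm{\cdot}_{3/2}$ proves the lemma.
\end{proof}

In the next proof we solve only the projection of the Cauchy--Riemann equation onto the closed forms, and let integrability dispose of the remainder. This device is familiar from Kuranishi's work on deformations.

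\begin{prop}\label{roll}
Let $b$ be as in Proposition \ref{model}. If $\dz>0$ is small enough, depending only on $n$, there is a holomorphic map $\pi:\B\to X$ such that $|d\pi|\le C\dz$ and, for $a\in\B$ and $z\in\B_{1/2}$,
\[w_{\pi(a)}\big(\pi(\fz_az)\big)=\dz M_a\big(b(\fz_az)-b(a)\big)+O(\dz^2).\]
Here the $M_a$ are invertible matrices with $\norm{M_a^{\pm1}}\le2$.
\end{prop}

\begin{proof}
The set
\[\K=\{\beta\in C^2(\B,\C^n):\beta(0)=0,\ \norm{d\beta}_{3/2}\le2\dz\}\]
is convex, and by the Arzel\`a--Ascoli theorem it is compact in the Fr\'echet space $C^2(\B,\C^n)$. For $\beta\in\K$ let $\gamma_\beta$ be the $(0,1)$ part of the $\C^n$-component of $\eta_\beta$, and put
\[\Phi(\beta)=\dz b-K\gamma_\beta+(K\gamma_\beta)(0).\]
By Lemma \ref{develop} and Proposition \ref{bloch},
\begin{equation}\label{close}
\norm{d\Phi(\beta)-\dz\,db}_{3/2}\le C\dz^2,
\end{equation}
so $\Phi(\K)\st\K$ for small $\dz$. If $\beta_j\to\beta$ in $\K$, then $\gamma_{\beta_j}\to\gamma_\beta$ pointwise and boundedly, hence in $H_1$. So $d\Phi(\beta_j)\to d\Phi(\beta)$ as distributions, and by compactness $\Phi(\beta_j)\to\Phi(\beta)$ in $\K$. By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point $\beta$.

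Let $F=F_\beta$, and let $\pi:\B\to X$ be its projection. By \eqref{close} and Lemma \ref{develop},
\begin{equation}\label{frame}
F^*\theta=\dz\,db+O(\dz^2),\qquad F^*\omega=O(\dz^2).
\end{equation}
In particular $|d\pi|\le C\dz$. The map $\pi$ is holomorphic precisely when the $(0,1)$ part $e$ of $F^*\theta$ vanishes. Now
\[e=\pz\beta+\gamma_\beta=\gamma_\beta-\pz K\gamma_\beta ,\]
so $\pz^*e=0$ by \eqref{ell}. The form $F^*\Theta$ is of class $C^1$, so we may pull back the second equation in \eqref{str} and take its $(0,2)$ part. Because $T$ is complex bilinear, this gives
\[\pz e=-(F^*\omega)^{0,1}\wedge e+(T\circ F)(e\wedge e),\qquad\text{hence}\qquad|\pz e|\le C\dz|e| .\]
Since $e$ is bounded, it lies in $H_1$, and \eqref{basic} yields $\norm e_\nu\le C\dz\norm e_\nu$. Thus $e=0$ if $\dz$ is small.

Finally, $\pi\fz_a$ maps $\B_{3/4}$ into the $C\dz$-neighborhood of $\pi(a)$, which lies in $O_{\pi(a)}$. Let $M(z)$ be the matrix of the frame $F(\fz_az)$ in the chart $w=w_{\pi(a)}$. Then $\norm{M^{\pm1}}\le2$. By \eqref{frame} and the bound on the Christoffel symbols, $|dM|\le C\dz$. So on $\B_{1/2}$
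\[d(w\pi\fz_a)=M\,\fz_a^*F^*\theta=\dz M(0)\,d(b\circ\fz_a)+O(\dz^2).\]
Integrating from $0$ gives the assertion, with $M_a=M(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Lemma \ref{charts} to the given metric, and take $\pi$ from Proposition \ref{roll}. Fix $\dz$, depending only on $n$, so small that $|d\pi|\le1$ and the error $O(\dz^2)$ there is at most $c\dz/4$. By Proposition \ref{model},
\begin{equation}\label{collar}
\operatorname{dist}\big(\pi(\fz_az),\pi(a)\big)\ge c\dz/8\qquad\text{if }|z|=r_a .
\end{equation}
Given $x\in X$, let $U=\{|w_x|<c\dz/32\}$. Its diameter is less than $c\dz/8$. Let $V$ be a component of $\pi^{-1}(U)$ and $a\in V$. By \eqref{collar}, $V$ does not meet the image under $\fz_a$ of the sphere $|z|=r_a$. Hence, if $\dz$ was chosen small enough,
\begin{equation}\label{sheet}
V\st\fz_a(\B_{1/2})\qquad\text{and}\qquad\pi\fz_a(\B_{3/4})\st O_x .
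\end{equation}
So $V$ is relatively compact in $\B$. As $V$ is also closed in $\pi^{-1}(U)$, the map $\pi:V\to U$ is proper. Its fibers are compact analytic subsets of $\B$, hence finite, and it is a branched covering of $U$. The number of sheets is the integral of the real Jacobian of $w_x\pi\fz_a$ over $\fz_a(V)\st\B_{1/2}$, divided by the volume of $w_x(U)$. This is bounded in terms of $n$.

Lastly, $\pi(\B)$ contains each such $U$ that it meets. It is therefore open and closed, and so equals $X$.
\end{proof}

\section{Resolutions of Banach Bundles}\label{bundles}

From now on $X$ is compact and connected, with a fixed hermitian metric. Given a covering $\pi$ as constructed above, let $\E(U)$ be the space of holomorphic functions on $\pi^{-1}(U)$ that are square integrable for $\nu$ over the preimage of each compact subset of $U$. This defines a sheaf $\E$ of Fr\'echet $\O_X$-modules. Theorem \ref{thm2} rests on two propositions.

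\begin{prop}\label{direct}
The sheaf $\E$, with its topology, is the sheaf of sections of a holomorphic Hilbert bundle $E\to X$. For $a\in\B$, evaluation at $a$ defines an element of the dual of the fiber $E_{\pi(a)}$.
\end{prop}

\begin{prop}\label{sections}
Let $G\to X$ be a holomorphic Banach bundle with a continuous fiber norm, and $\sigma$ a smooth section of $G$. There are $\ez_0,C>0$ such that, if $f:\B\to X$ is holomorphic and $|df|\le\ez\le\ez_0$, then $f^*G$ has a holomorphic section $s$ with
\[\norm{s-f^*\sigma}\le C\ez\rho^{-p}.\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{direct}]
We use the interpolation formula of Weil and Hefer. Let $U$ be as in the proof of Theorem \ref{thm1}, identified with a ball through $w_x$. In each component $V_j$ of $\pi^{-1}(U)$ choose a point $a_j$. By \eqref{sheet}, $\Omega_j=\fz_{a_j}(V_j)$ lies in $\B_{1/2}$, and $g_j=w_x\pi\fz_{a_j}$ maps $\B_{3/4}$ into $\B$. To a local section $f$ of $\E$ associate the functions $f_j=\rho(a_j)^{m/2}f\circ\fz_{a_j}$. For compact $L\st U$, the integral of $|f|^2d\nu$ over $\pi^{-1}(L)$ is comparable to
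\[\sum_j\int_{\Omega_j\cap g_j^{-1}(L)}|f_j|^2\,dV .\]
The holomorphic functions
\[\Delta_j(z,\zeta)=\det\int_0^1g_j'(\zeta+t(z-\zeta))\,dt\]
are uniformly bounded on $\B_{2/3}\times\B_{2/3}$. We have $\Delta_j(z,z)=\det g_j'(z)$, and $\Delta_j(z,\zeta)=0$ if $g_j(z)=g_j(\zeta)$ but $z\ne\zeta$.

Let $H$ be the Bergman space of $\B_{2/3}$. At regular values $y$ of $g_j|\Omega_j$ define
\[I_jf(y)=\sum_{\zeta\in\Omega_j,\ g_j(\zeta)=y}\frac{f_j(\zeta)\,\Delta_j(\,\cdot\,,\zeta)}{\det g_j'(\zeta)}\in H .\]
The sum has at most $d$ terms. By the Cauchy--Schwarz inequality and a change of variables,
\[\int_L\norm{I_jf}^2dV\le C\int_{\Omega_j\cap g_j^{-1}(L)}|f_j|^2\,dV .\]
So $I_jf$ extends holomorphically across the critical values. Moreover $I=(I_j)$ is a continuous $\O$-linear map from $\E|U$ to the sheaf $\O(\tilde H)$ of holomorphic functions with values in the $\ell^2$-sum $\tilde H$ of copies of $H$.

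In the other direction, to a section $u=(u_j)$ of $\O(\tilde H)$ assign the function $f=Su$ for which $f_j(z)=u_j(g_j(z))(z)$. If $L'$ is a compact neighborhood of $L$, then
\[\sum_j\int_{\Omega_j\cap g_j^{-1}(L)}|f_j|^2dV\le C\sum_j\sup_L\norm{u_j}^2\le C_{L,L'}\int_{L'}\norm u^2dV .\]
Thus $S:\O(\tilde H)\to\E|U$ is continuous and $\O$-linear. The properties of $\Delta_j$ give $SI=\id$.

A continuous $\O$-linear map between sheaves of Hilbert space valued holomorphic functions is multiplication by a holomorphic operator valued function. (Evaluate it on constants, and use the density of polynomials.) So $IS$ is a holomorphic family of projections, and $I$ identifies $\E|U$ with the sheaf of sections of its range, a holomorphic Hilbert bundle. For the same reason, these identifications differ on overlaps by bundle isomorphisms. Finally, $f(a)=(SIf)(a)$ is a bounded linear function of $If(\pi(a))$.
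\end{proof}

\begin{proof}[Proof of Proposition \ref{sections}]
Here constants may depend on $G$ and $\sigma$. Using a partition of unity, realize $G$ as the range of a smooth family of projections $P$ of a Banach space. Then $\pz_G=P\pz+\alpha$ with a smooth operator valued $(0,1)$-form $\alpha$. Pull everything back by $f$, keeping the notation. Then $|\pz P|$ and $|\alpha|$ are at most $C\ez$.

Let $g$ be a smooth $G$-valued $(0,1)$-form on $\B$ with $\pz_Gg=0$ and $[g]<\infty$. Since $g=Pg$, we have $\pz g=\pz P\wedge g-\alpha\wedge g$, so $[\pz g]\le C\ez[g]$. The form
\[g'=g-\pz_G(PKg)=P(g-\pz Kg)-(P\,\pz P+\alpha P)Kg\]
is again smooth, $G$-valued and $\pz_G$-closed. By Proposition \ref{weighted}, $[g']\le C\ez[g]\le[g]/2$ if $\ez_0$ is small.

Start with $g_0=f^*\pz_G\sigma$, for which $[g_0]\le C\ez$, and put $g_{j+1}=g_j'$. Then $u=\sum_jPKg_j$ converges locally uniformly, $[u]\le C\ez$, and $\pz_Gu=g_0$ in the sense of distributions. So $s=f^*\sigma-u$ is the required holomorphic section.
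\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Applying Theorem \ref{thm1} to multiples of the metric, we obtain coverings $\pi_k$ with $|d\pi_k|\le1/k$. Let $E_k$ be the bundles of Proposition \ref{direct}, and put $W_k=E_k^*$.

Given $F$ with fiber $B$, let $G=\Hom(X\times B,F)$. Choose finitely many smooth sections of $G$ so that at each point one of them is invertible, with a uniform bound on the inverse. Let $k$ be large, and write $\pi=\pi_k$, $W=W_k$. For $x\in X$ pick $a\in\pi^{-1}(x)$. Apply Proposition \ref{sections} to $\pi\fz_a$ and one of the chosen sections, and compose the result with $\fz_a$. We obtain a holomorphic section $s$ of $\pi^*G$ such that $s(a)$ is invertible and $\norm s\le C_a\rho^{-p}$. In particular $\norm s\in L^2(\nu)$. How large $k$ must be does not depend on $x$.

Next we push $s$ down to $X$. Trivialize $F$ near the closure of a small coordinate ball $U$. Let $f:\pi^{-1}(U)\to B$ be holomorphic with $\norm f\in L^2(\nu)$. For $y\in U$ and $\lambda\in W_y$, define $\ip\lambda f\in B$ by
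\[\ell\big(\ip\lambda f\big)=\lambda\big((\ell\circ f)(y)\big),\qquad\ell\in B^*,\]
where $(\ell\circ f)(y)$ is the value at $y$ of $\ell\circ f\in\E(U)$, regarded as a section of $E_k$. Such a vector exists. Indeed, on scalar functions the right hand side is integration against a function in $L^2(\nu)$, and the same integral converges for $f$.

The pairing is bounded, locally uniformly in $y$. It is holomorphic along holomorphic sections $\lambda$, as one sees by applying $\ell$. It vanishes if $f$ is a sum of such functions multiplied by the pullbacks of coordinates centered at $y$. Consequently $\ip\lambda{(A\circ\pi)f}=A(y)\ip\lambda f$ for holomorphic operator valued $A$, so the pairing does not depend on the trivialization of $F$. Therefore
\[\lambda\otimes v\mapsto\ip\lambda{sv}\]
defines a holomorphic homomorphism $W\hat\otimes B\to F$ over all of $X$.

If $\lambda\in W_x$ is evaluation at $a$, this homomorphism sends $\lambda\otimes v$ to $s(a)v$. So it has a right inverse at $x$, and hence a holomorphic right inverse near $x$. Finitely many such neighborhoods, say $N$, cover $X$. The sum of the corresponding homomorphisms is a surjection $W\hat\otimes B^N\to F$ with local holomorphic right inverses, and its kernel $F'$ is a holomorphic Banach bundle.
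\end{proof}

\end{document}
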